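# A Short Proof of the Phase Diagrams for Problems with Planted Sparse Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brennan, Bresler and Huleihel classified the easy, hard and impossible regimes of planted independent set, planted dense subgraph, biclustering, rank-1 submatrix, sparse spiked Wigner, the subgraph stochastic block model, sparse PCA and biased sparse PCA. We give a short, self-contained proof of their whole classification under the same conjectures.

- **Reductions:** Every reduction is one lift followed by at most two rotations. Nothing is iterated. A single Hadamard conjugation replaces reflection cloning.
- **Statistical limits:** One second-moment inequality gives every impossibility result, for both detection and recovery.
- **Algorithms:** Counting, thresholding and singular vectors give every easy regime, without convex programming.
- **Recovery:** The estimates that analyze exhaustive search also turn a recovery algorithm into a test, without a second sample.

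## 1 Introduction

In many high-dimensional problems, a sparse signal can be found by exhaustive search at strengths where every known efficient method fails. Starting with Berthet and Rigollet [BR13], such gaps have been explained by average-case reductions from planted clique. These reductions must reproduce the target distribution in total variation while losing almost none of the signal.

Brennan, Bresler and Huleihel [BBH18] carried out this program for eight models. Their main theorem (Theorem 2.1 there) collects the resulting phase diagrams. Its proof uses four iterative procedures that double the planted set, and it imports algorithms and statistical lower bounds from many other papers.

### 1.1 Overview

We reprove that theorem along the following route.

$$
\text{planted clique}\xrightarrow{\ \text{lift}\ }
\begin{cases}
\text{PIS, PDS}\\[2pt]
\text{BC}\xrightarrow{\ \text{Haar}\ }\text{BSPCA}\\[2pt]
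\text{Gaussian matrix}\xrightarrow{\ \text{Hadamard}\ }\text{ROS, SSW, SSBM},\qquad \text{ROS}\xrightarrow{\ \text{Haar}\ }\text{SPCA}
\end{cases}
$$

Sections 4–7 prove hardness of detection. Section 8 gives the algorithms and statistical limits, and Section 9 proves hardness of recovery. Only the textbook facts in Section 1.3 are used without proof.

### 1.2 Prior Work

We know of no later paper that reproves the whole theorem. The shortest route we know through the literature combines [BBH19] for biclustering and dense subgraphs, reflection cloning from [BBH18], and a rotation from [BB19]. It then needs Sections 9 and 10 of [BBH18] and the results imported there.

**Lifting.** Changes of measure on edge indicators appear in [MW15, HWX15, GMZ17] and were formalized as rejection kernels in [BBH18]. The closest work to Section 4 is [BBH19]. It introduced both the embedding that supplies missing diagonal entries and kernels that output a whole block at once. Lemmas 4.1 and 4.2 are pared-down versions of those ideas. We dispense with the preliminary graph cloning of [BBH19], and replace its large-deviation conditions by one moment bound and one Gaussian tail.

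**Rotations.** A round of reflection cloning applies a $2\times2$ Hadamard transform after a fresh permutation, and [BBH18] controls the support by induction over the rounds. This procedure is still used in [BH25]. Rotating blocks by larger design matrices is an idea of [BB20], which assumes a $k$-partite form of the planted clique conjecture. Our observation is that the ordinary conjecture and a count of collisions suffice here. Lemma 7.1 is the $\chi^2$ random rotation of [BB19]. Gaussian splitting, and the use of random signs and thresholding for the block model, come from [BBH18].

**Algorithms and Statistical Limits.** Sharper forms of many statements in Section 8 appear in [BI13, BR13, CMW15, HWX15, CX16, HWX17]. The methods are standard and are surveyed in [WX18]. Degree thresholding goes back to [Kuč95], covariance entry thresholding is in the spirit of [JL09], and projecting onto a singular vector of an independent copy is from [CLR17]. Testing on a recovered support is from [BBH18], where it follows a cloning step.

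### 1.3 Notation

Write $a\wedge b$ for the minimum. Write $a\ll b$ if eventually $a\le n^{-\epsilon}b$ for some $\epsilon>0$, and $a\gtrsim b$ if $a\ge b\log^3 n$. Thus, as in [BBH18], boundaries are located up to logarithmic factors. The letters $c,C$ denote positive constants, $\asymp$ means equality up to constant factors, and "whp" means with probability $1-o(1)$. Two laws are *close* if their total variation distance is $o(1)$. The matrices $Z,Z'$ are independent with i.i.d. $N(0,1)$ entries.

Besides Gaussian tails and Hoeffding's inequality, we use these facts [Ver18, Chapters 2 and 4].

- **Bernstein's inequality.** A sum of independent Bernoulli variables with total variance at most $V$ deviates from its mean by $t$ with probability at most $2e^{-c(t^2/V\wedge t)}$. The same holds with $V=n$ for a sum of $n$ i.i.d. products of two jointly Gaussian standard normals.
- **Nets.** The unit sphere of $\mathbb R^m$ has a subset $\mathcal N$ of size at most $9^m$ with $\|A\|\le2\max_{x,y\in\mathcal N}x^\top Ay$ for every $m\times m$ matrix $A$.

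## 2 Summary of Results

### 2.1 Detection and Recovery Problems

The *error* of a test is its Type I error plus its worst-case Type II error. A test solves detection (subscript $D$) if its error tends to $0$.

A recovery algorithm outputs a set $\hat S$ of size at most $k$ for each planted support $S$. It solves exact recovery ($R$) if it is correct with probability bounded away from $0$. It solves weak recovery ($WR$) if $\mathbb E|\hat S\triangle S|=o(k)$. These guarantees must hold uniformly over composite alternatives. Our exact recovery algorithms are correct whp.

As in [BBH18], algorithms may evaluate explicit real expressions and sample Gaussians and biased bits.

### 2.2 Problem Formulations

Let $S,T$ be independent uniform $k$-subsets of $[n]$. Let $\mathcal V_{d,k}$ be the set of unit vectors $v\in\mathbb R^d$ with $k-k/\log k\le\|v\|_0\le k$ whose nonzero entries have magnitude at least $k^{-1/2}$. To each model we attach a signal strength $s$.

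**Planted Dense Subgraph and Independent Set.** The null is $G(n,q)$. Under the alternative, pairs inside $S$ have edge probability $p$. Put $s=(p-q)^2/(q(1-q))$.

In $\mathrm{PDS}(n,k,p,q)$ we have $0<p-q=O(q)$. We consider both the family $p=c_0q$ with $c_0>1$ fixed, and the general family in which $q$ and $p-q$ have separate exponents. In PIS we have $p=0$. There we assume $q\le1/2$, which loses nothing because deleting edges at random halves $q$. For PIS and for $p=c_0q$, we have $s\asymp q$.

**Subgraph Stochastic Block Model (SSBM).** Fix $\delta\in(0,1/4]$, and let $q$ be bounded away from $0$ and $1$. The null is $G(n,q)$. An alternative has two disjoint communities with sizes in $k/2\pm k^{1-\delta}$. Edges are independent, with probability at least $q+\rho$ inside a community, at most $q-\rho$ between the two, and $q$ elsewhere. The vertices are then permuted uniformly. Put $s=\rho^2$.

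**Biclustering (BC).** The null is $Z$ and the alternative is $\mu\mathbf 1_S\mathbf 1_T^\top+Z$. Put $s=\mu^2$.

**Rank-1 Submatrix and Sparse Spiked Wigner.** In ROS the null is $Z$ and the alternatives are $\mu uv^\top+Z$ with $u,v\in\mathcal V_{n,k}$. In SSW, $u=v$ and the noise is $(Z+Z^\top)/\sqrt2$. Put $s=\mu^2/k^2$.

**Sparse PCA and Biased Sparse PCA.** In SPCA we observe $n$ samples in dimension $d=\Theta(n)$. They are i.i.d. $N(0,I)$ under the null, and i.i.d. $N(0,I+\theta vv^\top)$ with $v\in\mathcal V_{d,k}$ under an alternative. In BSPCA, the number of positive entries of $v$ also differs from $k/2$ by at least $\delta'k$, for a fixed $\delta'\in(0,1/2]$. Put $s=n\theta^2/k^2$.

The two hypotheses are those of [BBH18].

**Conjecture 2.1 (PC).** Fix $b\in(0,1)$. If $k\ll\sqrt n$, every polynomial-time test for $\mathrm{PDS}(n,k,1,b)$ has error at least $1-o(1)$.

**Conjecture 2.2 (PDS Recovery).** If $k\gg\sqrt n$ and $s\ll n/k^2$, no polynomial-time algorithm solves $\mathrm{PDS}_R$.

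### 2.3 Our Results

Throughout, $k=n^{\beta+o(1)}$ with $\beta\in(0,1)$. Each of $s$ in the non-PCA models, $q$, $|p-q|$ and $\theta$ has the form $n^{-\alpha+o(1)}$ for its own exponent $\alpha\ge0$.

| Problems | SNR | $T_{\rm stat}$ | $T_{\rm hard}$ | $T_{\rm easy}$ |
|---|---|---|---|---|
| $\mathrm{PIS}_D,\mathrm{PDS}_D$ | $s$ | $\frac1k\wedge\frac{n^2}{k^4}$ | $\frac{n^2}{k^4}$ | $\frac{n^2}{k^4}$ |
| $\mathrm{BC}_D$ | $s$ | $\frac1k\wedge\frac{n^2}{k^4}$ | $1\wedge\frac{n^2}{k^4}$ | $1\wedge\frac{n^2}{k^4}$ |
| $\mathrm{PIS}_R,\mathrm{PDS}_R,\mathrm{SSBM}_D$ | $s$ | $\frac1k$ | $\frac n{k^2}$ | $\frac n{k^2}$ |
| $\mathrm{BC}_R,\mathrm{ROS}_{D,R},\mathrm{SSW}_{D,R}$ | $s$ | $\frac1k$ | $1\wedge\frac n{k^2}$ | $1\wedge\frac n{k^2}$ |
| $\mathrm{SPCA}_{D,WR},\mathrm{BSPCA}_{WR}$ | $\theta$ | $\sqrt{k/n}$ | $\frac{k^2}n\wedge1$ | $\frac k{\sqrt n}\wedge1$ |
| $\mathrm{BSPCA}_D$ | $\theta$ | $\sqrt{k/n}\wedge\frac{\sqrt n}k$ | $\frac{k^2}n\wedge\frac n{k^2}$ | $\frac k{\sqrt n}\wedge\frac{\sqrt n}k$ |

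**Theorem 2.3 (Main Theorem of [BBH18]).** The following hold for each problem in the table.

1. If $\mathrm{SNR}\ll T_{\rm stat}$, no algorithm solves it. If $\mathrm{SNR}\gtrsim T_{\rm stat}$, some algorithm does.
2. If $\mathrm{SNR}\gtrsim T_{\rm easy}$, a polynomial-time algorithm solves it.
3. For every choice of exponents compatible with $T_{\rm stat}\lesssim\mathrm{SNR}\ll T_{\rm hard}$, there is a parameter sequence in that range, with those exponents, along which no polynomial-time algorithm solves it. For detection, every polynomial-time test has error at least $1-o(1)$.

Part 3 assumes Conjecture 2.2 for $\mathrm{PIS}_R,\mathrm{PDS}_R,\mathrm{BC}_R$ and $\mathrm{BSPCA}_{WR}$ when $\beta>1/2$. In all other cases it assumes Conjecture 2.1, and it needs only $b=1/2$ unless $p=c_0q$.

The rows are Types IA, IB, IIIA, IIIB, IV and II of [BBH18], and part 3 has the form of the formal hardness theorems there. The classification table of [BBH18] interchanges the labels II and IV; we follow its phase diagrams and proofs. Our argument covers SSBM for all $\beta$, whereas the formal statement there requires $\delta<\beta<1-3\delta$.

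### 2.4 Our Techniques

A clique of size $k_0$ yields a Gaussian spike of norm about $k_0$. There are two ways to spread this spike over $k=rk_0$ coordinates.

Replacing each vertex by $r$ copies keeps the spike nonnegative but multiplies the dimension by $r$. This permits $k_0\approx k\wedge n/k$. Rotating blocks of $r$ coordinates introduces signs but preserves the dimension. This permits $k_0\approx k\wedge\sqrt n$.

Every planted clique threshold in the table is then $s\approx(k_0/k)^2$ or $\theta\approx k_0^2/n$.

## 3 Average-Case Reductions under Total Variation

Suppose a polynomial-time map sends the null of planted clique close to a target null, and its alternative close to a mixture of target alternatives. Composing a target test with this map increases its error by at most $o(1)$. So Conjecture 2.1 transfers to the target. Total variation errors add over successive steps and over independent blocks.

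We index parameter sequences by the size $n_0$ of the source graph, and all of them have $k\asymp n^\beta$. Only exponents are prescribed in part 3, so we may choose the logarithmic factors as follows.

- If the SNR is polynomially small, give it a logarithmic factor large enough that $\mathrm{SNR}\gtrsim T_{\rm stat}$. Otherwise take it of order $\log^{-4}n$.
- In PIS and PDS, take $q\to0$. In the general PDS family, also take $p/q\to1$.

We will also use *splitting*. If $X=A+Z$, then $(X\pm Z')/\sqrt2$ are independent given $A$, and each is distributed as $A/\sqrt2+Z$. The same holds with symmetrized noise.

## 4 One-Step Lifting

In this section the source is $\mathrm{PDS}(n_0,k_0,a,b)$, with $b$ fixed and $b<a\le1$. Let $M$ be an integer with $2n_0/b\le M=O(n_0)$.

### 4.1 Planting the Diagonal

> **Algorithm** LOOPS
> 1. Add $M-n_0$ vertices. Include each new possible edge independently with probability $b$.
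> 2. Draw $t=k_0+\mathrm{Bin}(M-k_0,b)$ and put loops on vertices $1,\dots,t$.
> 3. Permute the vertices uniformly and output the adjacency bits $B=(B_{ij})_{i\le j}$.

**Lemma 4.1.** Under the alternative, let $S$ be the image of the planted set. Then $(S,B)$ is close to the following law: $S$ is uniform, and given $S$ the bits are independent, with mean $1$ for $i=j\in S$, mean $a$ for distinct $i,j\in S$, and mean $b$ otherwise. Under the null, if $k_0=o(\sqrt{n_0})$, then $B$ is close to an array of i.i.d. $\mathrm{Bern}(b)$ bits.

*Proof.* Since $\mathbb Et\ge2n_0$, whp $t\ge n_0$, and then every planted vertex has a loop. Given such a $t$ and $S$, the other looped vertices form a uniform $(t-k_0)$-subset of $[M]\setminus S$, independent of the off-diagonal bits. A uniform subset of binomial size has i.i.d. indicators. This proves the first claim.

The second claim would be exact if $t$ had law $\mathrm{Bin}(M,b)$. Both this law and that of $t$ are obtained by adding an independent variable in $[0,k_0]$ to $Y\sim\mathrm{Bin}(M-k_0,b)$. By unimodality,
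$$d_{\rm TV}(Y,Y+1)=\max_j\mathbb P(Y=j)=O(M^{-1/2}).$$
So the two laws differ by $O(k_0/\sqrt M)=o(1)$. ∎

### 4.2 Rejection Kernels

**Lemma 4.2.** Let $P,Q$ be efficiently samplable laws with efficiently computable $L=dP/dQ$, and put
$$\Delta=\frac{P\left(L>\frac ab\right)+Q\left(L<\frac{1-a}{1-b}\right)}{a-b}.$$
A randomized map using $O(n/(a-b))$ samples sends $\mathrm{Bern}(a)$ to within $\Delta+e^{-n}$ of $P$, and $\mathrm{Bern}(b)$ to within $\Delta+e^{-n}$ of $Q$.

*Proof.* The signed measures
$$f_1=\frac{(1-b)P-(1-a)Q}{a-b},\qquad f_0=\frac{aQ-bP}{a-b}$$
have total mass $1$ and satisfy $af_1+(1-a)f_0=P$ and $bf_1+(1-b)f_0=Q$. Each has negative mass at most $\Delta$. So each is within total variation $\Delta$ of its normalized positive part.

On input $i$, sample the normalized positive part $f_i^+$ by rejection. That is, draw from $(P+Q)/2$ and accept with probability $(a-b)\,df_i^+/d(P+Q)$, which is a function of $L$ bounded by $1$. Each round accepts with probability at least $(a-b)/2$. Stopping after $\lceil2n/(a-b)\rceil$ rounds costs at most $e^{-n}$. ∎

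### 4.3 The Lift

Let $r\le\mathrm{poly}(n_0)$ be a positive integer, and put $n=rM$ and $k=rk_0$. The output will be a graph or an $n\times n$ matrix, with target entry laws $P_1$ (planted) and $Q_1$ (noise).

> **Algorithm** LIFT
> 1. Apply LOOPS, and replace each vertex by a class of $r$ vertices.
> 2. For $i\le j$, consider the $m\le2r^2$ output entries with one index in class $i$ and the other in class $j$. Fill them by applying Lemma 4.2 to $B_{ij}$, with $P=P_1^{\otimes m}$ and $Q=Q_1^{\otimes m}$. Use $a=1$ when $i=j$.
> 3. Permute the $n$ indices uniformly.

For a matrix, Step 2 fills both the $(i,j)$ block and the $(j,i)$ block, so the noise is not symmetric.

**Lemma 4.3.** Consider either of the following cases.

- **Graphs.** Here $a=1$, $P_1=\mathrm{Bern}(p)$ and $Q_1=\mathrm{Bern}(q)$. Put $\Lambda=\max\{p/q,(1-p)/(1-q)\}$. Assume that, for a fixed $\epsilon\in(0,1]$, we have $\Lambda^{6/\epsilon}\le1/b$ and either $r=1$ or $r^2s\le n^{-\epsilon}$.
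- **Matrices.** Here $b=1/2$, $a=1/2+\eta$ with $\eta\ge1/n$, $P_1=N(\mu,1)$ and $Q_1=N(0,1)$. Assume $r\mu\le\eta/\log n$.

Let $S$ be the set of copies of planted vertices. Under the alternative, $S$ and the output are jointly close to a uniform $k$-set $S$ together with, respectively, the $(p,q)$ graph planted on $S$ or the matrix $\mu\mathbf 1_S\mathbf 1_S^\top+Z$. Under the null, if $k_0=o(\sqrt{n_0})$, the output is close to $G(n,q)$ or $Z$, respectively.

*Proof.* There are at most $n^2$ blocks. By Lemmas 4.1 and 4.2, it suffices to show that $\Delta=O(n^{-3})$ in each.

For graphs, $\Delta=P(L>1/b)/(1-b)$. If $r=1$, then $L\le\Lambda\le1/b$ and $\Delta=0$. Otherwise put $h=2+\lfloor3\log n/\log(1/b)\rfloor$, so that $b^{h-1}\le n^{-3}$ and $\Lambda^h=O(n^{\epsilon/2})$. Under $Q_1$, the ratio $y=dP_1/dQ_1\in[0,\Lambda]$ has mean $1$ and variance $s$. Taylor's theorem gives
$$y^h\le1+h(y-1)+h^2\Lambda^h(y-1)^2.$$
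Hence, by Markov's inequality,
$$P(L>1/b)\le b^{h-1}\,\mathbb E_QL^h\le n^{-3}\exp(mh^2\Lambda^hs)=O(n^{-3}).$$

For matrices, both events in $\Delta$ imply $|\log L|>\eta$, on the diagonal as well as off it. Under $P$ or $Q$ we have $\log L\sim N(\pm\nu/2,\nu)$, where $\nu=m\mu^2\le2\eta^2/\log^2n$. So $\Delta\le4\eta^{-1}e^{-c\log^2n}=O(n^{-3})$. ∎

## 5 Planted Dense Subgraph, Independent Set and Biclustering

Fix a small $\epsilon>0$ and put $\kappa=\beta\wedge(1-\beta-\epsilon)$. Take
$$k_0=\left\lceil n_0^{\kappa/(1-\beta+\kappa)}\right\rceil,\qquad r=\left\lceil n_0^{(\beta-\kappa)/(1-\beta+\kappa)}\right\rceil,\qquad M=\lceil2n_0/b\rceil. \tag{5.1}$$
Then $k\asymp n^\beta$ and $k_0\asymp n^\kappa$. Since $\kappa<1-\beta$, we have $k_0\ll\sqrt{n_0}$, so Conjecture 2.1 applies to the source. If $\beta<1/2$, then $r=1$ for small $\epsilon$. Otherwise $r\asymp n^\epsilon k^2/n$.

**Theorem 5.1.** Part 3 of Theorem 2.3 holds for $\mathrm{PIS}_D$, $\mathrm{PDS}_D$ and $\mathrm{BC}_D$.

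*Proof.* For small $\epsilon$, the condition $s\ll n^2/k^4$ gives either $r=1$ or $r^2s\le n^{-\epsilon}$.

For PIS and general PDS we have $\Lambda\to1$, so Lemma 4.3 applies with $b=1/2$. For $p=c_0q$ we have $\Lambda=c_0$, so it applies with $b=c_0^{-6/\epsilon}$.

For BC we also have $s\ll1$, so $r\mu\le1/(2\log n)$. Apply the matrix case with $\eta=1/2$, and permute the columns uniformly. ∎

## 6 Hadamard Rotation and the Subgraph Stochastic Block Model

Now put $\kappa=\beta\wedge(1/2-\epsilon)$ and $k_0=\lceil n_0^\kappa\rceil$. Let $r$ be the least power of two with $r\ge n_0^{\beta-\kappa}$, let $n$ be the least multiple of $r$ with $n\ge4n_0$, and put $k=rk_0$. For small $\epsilon$,
$$\sqrt k\ll k_0\ll\sqrt{n_0}.$$
Moreover $r=1$ if $\beta<1/2$, and $r\asymp n^\epsilon k/\sqrt n$ otherwise.

Let $H$ be the $r\times r$ Hadamard matrix, a tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Then $U=r^{-1/2}I_{n/r}\otimes H$ is orthogonal.

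> **Algorithm** HADAMARD, with parameter $\lambda\le k_0/(2\log n)$
> 1. Apply LIFT to planted clique with $M=n$, classes of size one and $\mu=\lambda/k_0$, obtaining a matrix $X$.
> 2. Output $UXU^\top$.

**Lemma 6.1.** Under the null, the output is close to $Z$. Under the alternative, it is close to $(\lambda/k)xx^\top+Z$, where $x\in\mathbb Z^n$ is independent of $Z$ and
$$\|x\|_2^2=k,\qquad\mathbb E(k-\|x\|_0)\le k^2/n,\qquad\operatorname{Var}\|x\|_0\le4r^2k_0.$$
In particular, $x/\sqrt k\in\mathcal V_{n,k}$ whp.

*Proof.* By Lemma 4.3, $X$ is close to $Z$ or to $\mu\mathbf 1_S\mathbf 1_S^\top+Z$, where $S$ is a uniform $k_0$-set. Conjugation preserves the law of $Z$. It turns the mean into $(\lambda/k)xx^\top$, where $x=(I\otimes H)\mathbf 1_S$ is an integer vector of squared norm $rk_0=k$. In particular $\|x\|_0\le k$.

An element of $S$ that is alone in its block contributes $r$ nonzero entries to $x$. A given element shares its block with probability at most $(k_0-1)(r-1)/(n-1)\le k/n$. This gives the expectation bound. By Markov's inequality, $\|x\|_0\ge k-k/\log k$ whp.

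Exchanging one element of $S$ changes $\|x\|_0$ by at most $2r$. Reveal the elements of $S$ one at a time. The completions for two values of the next element can be coupled to differ by at most one exchange. So the Doob martingale of $\|x\|_0$ has $k_0$ increments bounded by $2r$, which gives the variance bound. ∎

**Theorem 6.2.** Part 3 of Theorem 2.3 holds for $\mathrm{ROS}_D$, $\mathrm{SSW}_D$ and $\mathrm{SSBM}_D$.

*Proof.* Lemma 6.1 allows any $\lambda/k\le1/(2r\log n)$. For small $\epsilon$, this covers each required value of $s\asymp(\lambda/k)^2$.

The output $Y$ is close to an ROS instance with $\mu=\lambda$. Hence $(Y+Y^\top)/\sqrt2$ is close to an SSW instance with $\mu=\sqrt2\lambda$.

For SSBM, first conjugate $Y$ by a uniform signed permutation matrix, and keep the names $Y$ and $x$. Let $\Phi$ be the standard normal distribution function, and define $z$ by $\Phi(z)=q$. Join $i<j$ when $Y_{ij}+z>0$. The null becomes $G(n,q)$. Under the alternative, the edge probabilities are $\Phi(z+\lambda x_ix_j/k)$.

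Take the positive and negative entries of $x$ as the communities. Since $x$ is integral, the required inequalities hold with
$$\rho=\big(\Phi(z+\lambda/k)-q\big)\wedge\big(q-\Phi(z-\lambda/k)\big)\asymp\lambda/k.$$
Use $K=\lceil\mathbb E\|x\|_0\rceil=(1-o(1))k$ as the sparsity parameter. The signs are independent and uniform, so each community size has mean $K/2+O(1)$ and standard deviation $O(k/\sqrt{k_0})\ll k^{3/4}$. By Chebyshev's inequality, both sizes lie in $K/2\pm K^{1-\delta}$ whp. ∎

## 7 Random Rotations and Sparse PCA

> **Algorithm** ROTATE, with input $X\in\mathbb R^{n\times n}$
> 1. Draw $g\sim N(0,I_n)$ and a Haar orthogonal matrix $O$. Put $\tau=1\wedge\|g\|/(2\sqrt n)$.
> 2. Output the columns of $\tau XO+\sqrt{1-\tau^2}\,Z'$.

**Lemma 7.1.** ROTATE sends $Z$ to $N(0,I)^{\otimes n}$. For unit vectors $u,w$, it sends $\lambda uw^\top+Z$ close to $N(0,I+\theta uu^\top)^{\otimes n}$ with $\theta=\lambda^2/(4n)$, uniformly in $u,w,\lambda$.

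*Proof.* Given $g$ and $O$, the noise in the output is i.i.d. standard normal. Whp $\|g\|\le2\sqrt n$, and then the mean is $\sqrt\theta\,u\,(\|g\|O^\top w)^\top$. Finally, $\|g\|O^\top w\sim N(0,I_n)$. ∎

**Theorem 7.2.** Part 3 of Theorem 2.3 holds for $\mathrm{SPCA}_D$ and $\mathrm{BSPCA}_D$.

*Proof.* Sections 5 and 6 each produce a spike of any norm $\lambda\le k_0/(2\log n)$. Apply ROTATE to obtain $\theta=\lambda^2/(4n)$ and $d=n$.

In Section 6, the spike lies in $\mathcal V_{n,k}$ whp and $k_0\ge cn^{-\epsilon}(k\wedge\sqrt n)$. This covers $\theta\ll(k^2/n)\wedge1$.

In Section 5, the spike $\mathbf 1_S/\sqrt k$ is biased and $k_0\ge cn^{-\epsilon}(k\wedge n/k)$. This covers $\theta\ll(k^2/n)\wedge(n/k^2)$. ∎

## 8 Algorithms and Information-Theoretic Thresholds

This section proves parts 1 and 2 of Theorem 2.3. For sparse PCA, the values $\theta=\sqrt{k/n},\ k/\sqrt n,\ 1,\ \sqrt n/k$ correspond to $s=1/k,\ 1,\ n/k^2,\ n^2/k^4$, respectively. So we can work with $s$ in every model.

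### 8.1 Information-Theoretic Lower Bounds

**Theorem 8.1.** If $\mathrm{SNR}\ll T_{\rm stat}$, every test has error at least $1-o(1)$, and every estimator has $|\hat S\cap S|<k/2$ whp under a suitable prior.

*Proof.* In all cases $s\ll1/k$. Let $x$ have a uniform support $S$ of size $k$. Its nonzero entries equal $1$ for PIS, PDS, BC and BSPCA, and are independent uniform signs for the other models.

Use $x/\sqrt k$ as the spike on both sides. This suffices for BC, since permuting the columns gives the asymmetric model. In SSBM use the edge probabilities $q+\rho x_ix_j$; the community sizes are admissible whp.

Let $L_x$ be the likelihood ratio against the null, and put $R=\langle x,x'\rangle$. Direct integration gives the following values of $\mathbb E_0[L_xL_{x'}]$.

- For graphs it is $\prod_{i<j}(1+s'x_ix_i'x_jx_j')\le e^{s'R^2/2}$, where $s'\asymp s$.
- For BC and ROS it is $e^{sR^2}$, and for SSW it is $e^{sR^2/2}$.
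- For sparse PCA it is $(1-\theta^2R^2/k^2)^{-n/2}\le e^{sR^2}$, since $\theta\to0$.

Thus in every model, with $t=Cs$,
$$\mathbb E_0[L_xL_{x'}]\le e^{tR^2}. \tag{8.1}$$

*Detection.* For independent $x,x'$, the $\chi^2$ divergence is at most $\mathbb Ee^{tR^2}-1$. It suffices to show that this tends to $0$.

With random signs, $R$ is conditionally a sum of at most $k$ independent signs. For an independent $g\sim N(0,1)$,
$$\mathbb Ee^{tR^2}=\mathbb Ee^{\sqrt{2t}\,gR}\le\mathbb Ee^{tkg^2}=(1-2tk)^{-1/2}\to1.$$

Without signs, we also have $s\ll n^2/k^4$. Put $J=C'k^2/n+\log n$ for a large constant $C'$. For $j\ge J$,
$$\mathbb P(R\ge j)\le\binom kj(Ck/n)^j\le e^{-j}.$$
Since $R\le k$, $tk\to0$ and $tJ^2\to0$,
$$\mathbb Ee^{tR^2}\le e^{tJ^2}+\sum_{j\ge J}e^{tkj-j}\to1.$$

*Recovery.* Let $\mathcal E$ be the event $|\hat S\cap S|\ge k/2$. If the data are drawn from the null independently of $x$, then $\mathbb P_0(\mathcal E)\le2^k(Ck/n)^{k/2}$. By Cauchy–Schwarz and (8.1) with $x'=x$,
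$$\mathbb P(\mathcal E)^2\le e^{tk^2}\,\mathbb P_0(\mathcal E)\le e^{o(k)}2^k(Ck/n)^{k/2}\to0.\qquad∎$$

### 8.2 Planted Dense Subgraph and Independent Set

In both models $|p-q|\le Cq(1-q)$. Hence $p\le Cq$, $1-p\le C(1-q)$ and $s\le C|p-q|$. Let $P_S$ be the law planted on $S$, and let $P_\varnothing$ be the null.

**Lemma 8.2.** If $s\gtrsim1/k$, then whp the true hypothesis is the unique maximizer of the likelihood among $\varnothing$ and all $k$-sets.

*Proof.* The bounds above give
$$1-\sqrt{pq}-\sqrt{(1-p)(1-q)}=\tfrac12(\sqrt p-\sqrt q)^2+\tfrac12\left(\sqrt{1-p}-\sqrt{1-q}\right)^2\ge cs.$$
Suppose a rival hypothesis differs from the truth on $D$ pairs. Apply Markov's inequality to the square root of their likelihood ratio. The rival is at least as likely as the truth with probability at most $e^{-csD}$.

Between $\varnothing$ and a $k$-set, $D=\binom k2$, and there are at most $n^k$ such comparisons. Between $S$ and a set with $j\ge1$ elements outside $S$, we have $D=j(2k-j-1)\ge j(k-1)$, and there are at most $n^{2j}$ such sets. Since $sk\ge\log^3n$, the union bound tends to $0$. ∎

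This solves detection and exact recovery by exhaustive search. Two counting algorithms give the easy regimes.

**Edge Count.** Planting shifts the mean number of edges by $(p-q)\binom k2$. The variance is $O(n^2q(1-q))$ under both hypotheses. By Chebyshev's inequality, thresholding the count solves detection when $s\gtrsim n^2/k^4$.

**Degrees.** Membership in $S$ shifts the mean degree by $(k-1)(p-q)$. By Bernstein's inequality, a degree deviates by half this amount with probability at most
$$2\exp\left(-c\left(k^2s/n\wedge k|p-q|\right)\right)\le2e^{-c'k^2s/n}.$$
So thresholding degrees recovers $S$ whp when $s\gtrsim n/k^2$.

### 8.3 Rank-1 Models and the Subgraph Stochastic Block Model

Let $\|Y\|_{(m)}$ be the maximum of $x^\top Yy$ over unit vectors $x,y$ with at most $m$ nonzero entries. For $m=1$ this is the largest absolute entry. For $m$ equal to the dimension it is the operator norm. Both can be computed efficiently.

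For BC, ROS and SSW, let $Y$ be the data and put $\lambda=k\sqrt s$. For sparse PCA with data matrix $X$, put $Y=XX^\top-nI$ and $\lambda=n\theta$. Let $u,v$ be the unit spikes.

**Lemma 8.3.** Under an alternative we can write $Y=\lambda'uv^\top+E$, with $\lambda'=(1+o(1))\lambda$ whp. Under the null put $E=Y$. The following hold whp under both hypotheses, uniformly in $u,v$.

- (a) If $s\gtrsim1/k$, then $\|E\|_{(k)}=o(\lambda)$.
- (b) If $s\gtrsim n/k^2$, then $\|E\|=o(\lambda)$.
- (c) If $s\gtrsim1$ and $k\le\sqrt n$, then $\|E\|_{(1)}=o(\lambda/k)$.

*Proof.* Put $\ell=m\log n$. Taking a net on each possible support, $\|E\|_{(m)}$ is at most twice a maximum of $x^\top Ey$ over $e^{O(\ell)}$ pairs. For Gaussian noise, a union bound gives $\|E\|_{(m)}=O(\sqrt\ell)$. All three claims follow, with $\lambda'=\lambda$.

For sparse PCA, write $X=\sqrt\theta\,vg^\top+Z$ with $g\sim N(0,I_n)$. Then $\lambda'=\theta\|g\|^2$ and
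$$E=\sqrt{\lambda'}\,(vz^\top+zv^\top)+(ZZ^\top-nI),\qquad z=Zg/\|g\|\sim N(0,I_d).$$
The first term is absent under the null. Gaussian tails, Bernstein's inequality and the same union bound give
$$\|E\|_{(m)}=O\left(\sqrt{\lambda\ell}+\sqrt{n\ell}+\ell\right).$$
Here $\lambda=k\sqrt{ns}$. In (a) and (b), $\lambda/(\sqrt{n\ell}+\ell)\to\infty$, which suffices. In (c), $\ell=\log n$ and $\lambda/k\ge\sqrt n\log^{3/2}n\ge k\log^{3/2}n$, which also suffices. ∎

**Entry Thresholding.** In case (c), the entries with $|Y_{ij}|>\lambda/(2k)$ are whp exactly those in $\operatorname{supp}u\times\operatorname{supp}v$. Under the null there are none. This solves detection and recovery.

**Singular Vectors.** Take $m=k$ in case (a), and $m$ equal to the dimension in case (b). Thresholding $\|Y\|_{(m)}$ at $\lambda/2$ solves detection. A maximizing pair $(x,y)$ satisfies
$$\lambda'\langle x,u\rangle\langle y,v\rangle\ge\lambda'-2\|E\|_{(m)},$$
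so $|\langle x,u\rangle|$ and $|\langle y,v\rangle|$ tend to $1$.

Every index on which $\{i:|x_i|>1/(2\sqrt k)\}$ and $\operatorname{supp}u$ disagree contributes at least $1/(4k)$ to $\min_\pm\|x\pm u\|^2=o(1)$. So there are $o(k)$ such indices. Hence the $k$ largest coordinates of $x$ in absolute value give weak recovery.

**Cleanup.** Suppose $Y'=\lambda uv^\top+Z$, possibly with symmetrized noise, and $\lambda^2\ge ck\log^3n$. Let $y$ be a unit vector independent of the noise with $|\langle y,v\rangle|\ge1/2$. Then $(Y'y)_i$ is Gaussian with variance at most $2$. Its mean is $0$ off $\operatorname{supp}u$, and has magnitude at least $\lambda/(2\sqrt k)$ on it. So whp
$$\operatorname{supp}u=\left\{i:|(Y'y)_i|>\lambda/(4\sqrt k)\right\}. \tag{8.2}$$
For exact recovery in BC, ROS and SSW in cases (a) and (b), split the data. Compute $(x,y)$ from one copy, and apply (8.2) to the other copy and its transpose.

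**Subgraph Stochastic Block Model.** Let $Y$ be the adjacency matrix with $q$ subtracted off the diagonal, and condition on all edge probabilities. Hoeffding's inequality and the nets give $\|Y-\mathbb EY\|_{(m)}=O(\sqrt{m\log n})$ whp. Under the null, $\mathbb EY=0$. Under an alternative, the normalized signed indicator of the communities shows that $\|\mathbb EY\|_{(2k)}\ge\rho k/2$. So thresholding $\|Y\|_{(m)}$ at $\rho k/4$ succeeds with $m=2k$ when $s\gtrsim1/k$, and with $m=n$ when $s\gtrsim n/k^2$.

**Sum Tests.** Suppose $s\gtrsim n^2/k^4$. In BC, the sum of the entries has standard deviation $n$, and planting shifts it by $\mu k^2=\omega(n)$.

In BSPCA, the definition of $\mathcal V_{d,k}$ gives
$$\|v-\operatorname{sign}(v)/\sqrt k\|^2\le1-\|v\|_0/k\le1/\log k.$$
The numbers of positive and negative entries differ by at least $2\delta'k-k/\log k$. Hence $\langle\mathbf 1,v\rangle^2\ge\delta'^2k$ for large $k$. Now
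$$\frac1{nd}\sum_{i=1}^n\langle\mathbf 1,X_i\rangle^2\sim\left(1+\frac{\theta\langle\mathbf 1,v\rangle^2}d\right)\frac{\chi^2_n}n.$$
Put $\tau=1\wedge(\delta'^2\theta k/d)$. Since $\tau\sqrt n\to\infty$, thresholding this statistic at $1+\tau/2$ solves detection.

The exhaustive searches and the sum and edge-count tests attain every $T_{\rm stat}$. In the Gaussian models, case (c) attains $T_{\rm easy}$ when $k\le\sqrt n$, and case (b) or a sum test attains it when $k>\sqrt n$. With the graph algorithms, this proves parts 1 and 2.

## 9 Detection-Recovery Reductions

The preceding bounds hold simultaneously for all candidate supports. A support can therefore be checked on the same data that produced it.

**Lemma 9.1.** Suppose $s\gtrsim1/k$. For each recovery problem in the table, a polynomial-time solver yields a polynomial-time test for the same model whose error is bounded away from $1$.

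*Proof.* Run the solver. For graphs, declare a planting if $|\hat S|=k$ and $P_{\hat S}(G)>P_\varnothing(G)$. By Lemma 8.2, this has probability $o(1)$ under the null. Under the alternative it occurs whenever recovery succeeds, apart from an event of probability $o(1)$.

In the other models, declare a planting if the submatrix $Y_{\hat S\times\hat T}$ has norm above $\lambda/2$, taking $\hat T=\hat S$ in symmetric models. Under the null, this norm is at most $\|E\|_{(k)}=o(\lambda)$ whp by Lemma 8.3(a). If recovery succeeds up to $o(k)$ errors, then
$$\|u_{\hat S}\|^2\ge|\hat S\cap\operatorname{supp}u|/k=1-o(1),$$
and likewise for $v$. The norm is then at least $(1-o(1))\lambda$. ∎

**Theorem 9.2.** Part 3 of Theorem 2.3 holds for all the recovery problems.

*Proof.* For ROS, SSW and SPCA, and for the other models when $\beta\le1/2$, the hard exponents for recovery are also hard for detection. Apply Lemma 9.1 to the sequences of Sections 5–7.

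Now let $\beta>1/2$. For $\mathrm{PDS}_R$ the claim is Conjecture 2.2. The complement of a PIS instance is a $\mathrm{PDS}(n,k,1,1-q)$ instance with the same $s$, so the claim holds for $\mathrm{PIS}_R$ too.

For the two remaining problems, take
$$k=\lceil n_0^\beta\rceil,\qquad\eta=n_0^{1/2-\epsilon}/k.$$
Conjecture 2.2 applies to $\mathrm{PDS}(n_0,k,1/2+\eta,1/2)$. Apply LIFT with $r=1$ and $n=M=4n_0$. By Lemma 4.3, the output is close, jointly with $S$, to $\mu\mathbf 1_S\mathbf 1_S^\top+Z$ for any chosen $\mu\le\eta/\log n$. For small $\epsilon$ this covers $\mu^2\ll n/k^2$. The reduction knows its own permutations, so recovering $S$ would contradict the conjecture.

Permuting the columns gives a BC instance with row support $S$. This proves the claim for $\mathrm{BC}_R$.

For $\mathrm{BSPCA}_{WR}$, split the matrix into two copies with spike norm $\lambda=\mu k/\sqrt2$. Apply ROTATE to the first. This gives BSPCA with $v=\mathbf 1_S/\sqrt k$ and $\theta=\mu^2k^2/(8n)$, which covers $\theta\ll1$.

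A weak recovery algorithm returns $\hat S$ such that $y=\mathbf 1_{\hat S}/\sqrt{|\hat S|}$ satisfies $\langle y,v\rangle\ge1/2$ whp. Since $\theta\gtrsim\sqrt{k/n}$, we have $\lambda^2=4n\theta\gtrsim k$. Applying (8.2) to the second copy therefore recovers $S$ whp, contradicting Conjecture 2.2. ∎

This completes the proof of Theorem 2.3.

## 10 Future Directions

For sparse PCA, the table retains the gaps between $T_{\rm hard}$ and $T_{\rm easy}$ left by [BBH18]. The gap for SPCA was closed in [BB19] for a variant of the model, using further reductions. Our argument also leaves untouched two questions from [BBH18]: whether Conjecture 2.2 follows from Conjecture 2.1, and whether the signed models are hard when all nonzero spike entries have exactly the same magnitude. For the second, the only obstacle in our reduction is that two clique vertices can share a Hadamard block.
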